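\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{unremark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\zs}{\mathbf{z}^*}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cmat}{\mathbf{C}}
\newcommand{\cone}{\mathbf{K}}
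\newcommand{\disk}{\mathbf{D}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\at}{\widetilde{a}}

\begin{document}
\title[Multiple points by differentiation]
{Multiple points of the singular variety:\\
a short proof of polynomial asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a multivariate generating function has a single singularity
on a closed polydisk, and that several smooth sheets of poles cross
there. Pemantle and Wilson showed that if the normals to the sheets span,
then the normalized coefficients are piecewise polynomial up to an
exponentially small error. We give a short proof, in which differentiating
the Cauchy integral with respect to the index removes the sheets one at a
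time. It uses no residues, stationary phase or homology. We also rederive
their results on degenerate points and boundary directions, with two
corrections.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{PW04}, Pemantle and Wilson studied the coefficients of a
generating function $F(\zz)=\sum_\rr a_\rr\zz^\rr$ whose dominant
singularity $\zs$ is a crossing of smooth sheets of poles. Such functions
occur in queueing theory, in Markov models and in counting lattice points.
Their main finding, Theorem~3.6 of that article, is that
$(\zs)^\rr a_\rr$ is a piecewise polynomial plus an exponentially small
term, throughout a cone of directions. Their Theorems~3.1(i) and~3.3 are
special cases. The purpose of this article is to prove that result by
elementary means and in its full generality, allowing curved, tangent and
repeated sheets. The idea is visible in one of their examples.

\begin{example}[two lines]
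Let
\[
F(z,w)=\frac1{(1-\frac13z-\frac23w)(1-\frac23z-\frac13w)} .
\]
Then $a_{rs}$ is exponentially close to $3$ when $r/s$ stays in a compact
part of $(1/2,2)$. Each of $1-z$ and $1-w$ is a linear combination of the
two factors, so multiplying $F$ by either leaves a sum of fractions with
one factor each. The coefficients of those fractions decay exponentially
in these directions. Hence so do the first differences of $a_{rs}$, and
$a_{rs}$ is nearly constant. \hfill$\qed$
\end{example}

In general the factors exist only near $\zs$, so we use this idea on a
local piece of the Cauchy integral. That piece is a smooth function of a
real vector $\rr$, and differences become derivatives. With $n+1$ sheets
in $d+1$ variables, every derivative of order $n-d+1$ turns out to be
exponentially small, which gives the polynomial. One application of
dominated convergence gives its leading term.

Section~\ref{sec:prelim} sets up notation, Section~\ref{sec:results}
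states the results, Section~\ref{sec:proofs} proves them, and
Section~\ref{sec:further} has some closing comments. The proof of the main
result, Theorem~\ref{thm:main}, consists of Lemma~\ref{lem:min} and the
first three subsections of Section~\ref{sec:proofs}. It relies on Cauchy's
formula, Stokes' theorem and Fourier inversion. For completeness we also
treat the other theorems of \cite{PW04}, for which we quote the standard
stationary phase expansion. Numbers refer to the arXiv version.

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
{\bf Theorem} & {\bf In \cite{PW04}} & {\bf Normals} & {\bf Behavior}\\
\hline\hline
\ref{thm:basis} & 3.1(i), 3.3 & a basis & constant $+$ exponentially small\\
\ref{thm:main} & 3.6 & spanning & polynomial $+$ exponentially small\\
\ref{thm:degenerate}(i) & 3.9 & independent & order $|\rr|^{(n-d)/2}$\\
\ref{thm:degenerate}(ii) & 3.11 & all equal & order $|\rr|^{n-d/2}$\\
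\ref{thm:boundary} & 3.1(ii) & a basis of $\R^2$ & half the constant on the boundary\\
\hline
\end{tabular}
\end{center}

\subsection*{Earlier work}

The proof in \cite{PW04} takes a residue in one variable, writes the
result as an integral over a simplex, and applies a stationary phase
theorem for a continuum of critical points, proved in a separate article.
This yields the leading term. The polynomial and the exponential error
are quoted from Pemantle \cite{Pem00}. Raichev and Wilson \cite{RW11}
avoid the continuum by partial fractions and reduction of pole order,
assuming that any $d+1$ of the normals are independent. They still use
stationary phase, and they appeal to Leray residues for the exponential
error. The book \cite[Chapter~10]{PWM24} proceeds by multivariate residues
and the homology class of the torus of integration, as does \cite{BMP24}
for hyperplanes.

The closest predecessor of our argument is \cite{Pem00}, to which we owe
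the idea that operators cancelling sheets force the coefficients to be
nearly polynomial. For linear forms the same mechanism underlies the work
of Dahmen and Micchelli on splines; see \cite{DP06}. That transverse
sheets generate the maximal ideal is used in \cite{RW11}. Deforming a
contour along a vector field, and reading the leading term as a Fourier
transform, go back to \cite{ABG70} and were applied to generating
functions in \cite{BP11}. Our contribution is to run the cancellation on
one explicit local integral. No global factorization or decomposition of
cycles is then needed, the degree bound is a count of sheets, and the
leading term comes from the same integral.

\section{Preliminary definitions and notation}\label{sec:prelim}

There are $d+1$ variables. A hat deletes the last coordinate of a vector,
$\ee=(0,\dots,0,1)$, and $s=r_{d+1}$. The dot product is bilinear. The
closed polydisk $\{|z_k|\le|z_k^*|\text{ for all }k\}$ is denoted
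$\disk(\zs)$.

\begin{definition}\label{def:multiple}
A point $\zs$ with nonzero coordinates is a \emph{strictly minimal
multiple point} if $F$ is holomorphic at every other point of
$\disk(\zs)$ and, near $\zs$,
\[
F(\zz)=\frac{\phi(\zz)}{\prod_{j=0}^n(1-z_{d+1}v_j(\widehat\zz))},
\]
where $\phi$ and the $v_j$ are holomorphic and each \emph{sheet}
$\{z_{d+1}v_j=1\}$ meets $\disk(\zs)$ exactly at $\zs$.
\end{definition}

We fix such a point throughout and put $\at_\rr=(\zs)^\rr a_\rr$. In
logarithmic coordinates, let
\[
f(\xx)=F(\zs e^{-\xx}),\qquad
\ell_j(\xx)=x_{d+1}-\log\bigl(z^*_{d+1}\,
v_j(\widehat{\zz}^*e^{-\widehat\xx})\bigr),\qquad
\cc_j=\nabla\ell_j(\zero),
\]
with coordinatewise products and $\ell_j(\zero)=0$. The $j$th factor of
the denominator is $1-e^{-\ell_j}$, so near the origin
\begin{equation}\label{eq:local}
f=\frac{g}{\ell_0\cdots\ell_n},\qquad g\text{ holomorphic},\quad
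g(\zero)=\phi(\zs).
\end{equation}
Note that $\ell_j(\xx+t\ee)=\ell_j(\xx)+t$, so $\cc_j\cdot\ee=1$. Cauchy's
formula reads
\begin{equation}\label{eq:cauchy}
\at_\rr=\frac1{(2\pi i)^{d+1}}\int_{t\ee+i[-\pi,\pi]^{d+1}}
f(\xx)e^{\rr\cdot\xx}\,d\xx\qquad(t>0).
\end{equation}

\begin{lemma}\label{lem:min}
For small real $\yy$ we have $\re\ell_j(i\yy)\ge0$, with equality only if
$\widehat\yy=\zero$, and $\ell_j(i\yy)\ne0$ unless $\yy=\zero$. The
vectors $\cc_j$ are real.
\end{lemma}

\begin{proof}
If $\re\ell_j(i\yy)\le0$, then $\xx=i\yy-\ell_j(i\yy)\ee$ is a zero of
$\ell_j$ with $\zs e^{-\xx}\in\disk(\zs)$, so $\xx=\zero$. Thus
$\widehat\yy=\zero$ and $\ell_j(i\yy)=iy_{d+1}$. This proves the first
sentence. It follows that $\re\ell_j(i\yy)$ has a local minimum at
$\zero$, so its gradient there, $-\im\cc_j$, vanishes.
\end{proof}

\begin{definition}[walls and chambers]
Let $\cmat$ be the matrix with rows $\cc_0,\dots,\cc_n$, and let $\cone$
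be their positive hull. A set $S\subseteq\{0,\dots,n\}$ \emph{spans} if
$\{\cc_j:j\in S\}$ spans $\R^{d+1}$. If $S$ does not span, the positive
hull of these vectors is a \emph{wall}. The \emph{chambers} are the
components of the complement of the walls in $\{s>0\}$. A subset $K$ of a
chamber is \emph{boundedly interior} if $\{\rr/s:\rr\in K\}$ lies in a
compact subset of the chamber.
\end{definition}

There are finitely many chambers. If $\cmat$ has rank $d+1$, the boundary
of $\cone$ lies in the walls, so $\cone$ is a union of closures of
chambers. In that case define
\[
T(\rr)=\frac{\vol_{n-d}\{\bt\in\R_+^{n+1}:\bt\cmat=\rr\}}
{\sqrt{\det\cmat^T\cmat}},
\]
the truncated power of spline theory \cite{Dah80}. It vanishes outside
$\cone$. It is continuous in the interior of $\cone$, as it measures
parallel sections of a convex set. By Fubini's theorem, every test
function $\psi$ satisfies
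\begin{equation}\label{eq:T}
\int_{\R_+^{n+1}}\psi(\bt\cmat)\,d\bt=\int\psi(\rr)T(\rr)\,d\rr .
\end{equation}

\section{Main theorems and examples}\label{sec:results}

The simplest case has as many sheets as variables.

\begin{theorem}[$n=d$; the normals form a basis]\label{thm:basis}
Suppose that $n=d$ and $\det\cmat\ne0$. For each boundedly interior subset
$K$ of the interior of $\cone$ there is $c>0$ such that
\[
\at_\rr=\frac{\phi(\zs)}{|\det\cmat|}+O(e^{-c|\rr|})
\qquad\text{uniformly for }\rr\in K .
\]
If $d=1$ and $F=G/H$, where $H$ vanishes to order two at $\zs=(z^*,w^*)$
with Hessian $\mathbf H$, then $\det\cmat\neq0$ is equivalent to
$\det\mathbf H\ne0$. The constant is then
$G(\zs)/\sqrt{-(z^*w^*)^2\det\mathbf H}$, where the root is a positive
multiple of $(w^*)^2H_{ww}(\zs)$.
\end{theorem}

It is contained in the main theorem.

\begin{theorem}[$n\ge d$; the normals span]\label{thm:main}
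Suppose that $\cmat$ has rank $d+1$. For each chamber there is a
polynomial $P$ of degree at most $n-d$ with the following property. For
each boundedly interior subset $K$ of the chamber there is $c>0$ such that
\[
a_\rr=(\zs)^{-\rr}\bigl(P(\rr)+O(e^{-c|\rr|})\bigr)
\qquad\text{uniformly for }\rr\in K .
\]
The homogeneous part of $P$ of degree $n-d$ equals $\phi(\zs)T$ on the
chamber.
\end{theorem}

\begin{unremark}
In the notation of \cite{PW04},
$\det\cmat^T\cmat=(n+1)(\det\overline\cmat)^2$, and the leading term
printed there is $n!\,\phi(\zs)T$. The factor $n!$ is an error, which
also appears in Theorems~3.3, 3.9 and~3.11 there. It comes from Lemma~4.2,
which needs the measure on the simplex to have mass $1/n!$ and not $1$.
Also, $z_k/z_{d+1}$ should read $z_kz_{d+1}$ in the definition of the
normals there. The two agree at $\zs=\mathbf 1$.
\end{unremark}

\begin{example}[three curves]
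Let $F=\prod_{j=0}^2(1-w(1-\gamma_j+\gamma_jz))^{-1}$ with
$0<\gamma_0<\gamma_1<\gamma_2<1$. Then $\zs=(1,1)$, $\phi=1$ and
$\cc_j=(\gamma_j,1)$. On the two chambers in $\cone$, the function $T$ is
\[
\frac{r-\gamma_0s}{(\gamma_1-\gamma_0)(\gamma_2-\gamma_0)}
\qquad\text{and}\qquad
\frac{\gamma_2s-r}{(\gamma_2-\gamma_1)(\gamma_2-\gamma_0)} .
\]
As a check on the normalization, $\int T(r,s)\,dr=s^2/2$, while
$F(1,w)=(1-w)^{-3}$ gives $\sum_ra_{rs}=\binom{s+2}2$. \hfill$\qed$
\end{example}

The remaining results involve the curvature of the sheets. For
$\btau\in\R_+^{n+1}$ let $Q(\btau)$ be the Hessian at $\zero$ of
$\widehat\yy\mapsto\sum_j\tau_j\ell_j(i\widehat\yy,0)$, and put
\[
M(\btau)=\begin{pmatrix}0&i\cmat\\ i\cmat^T&Q(\btau)\oplus0\end{pmatrix}.
\]
We write $\det^{1/2}$ for the product of the principal square roots of the
eigenvalues. Let $\Delta=\{\bal\in\R_+^{n+1}:\sum\alpha_j=1\}$, with the
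measure $d\bal=d\alpha_1\cdots d\alpha_n$ of mass $1/n!$.

\begin{theorem}[degenerate points]\label{thm:degenerate}
\leavevmode
\begin{enumerate}
\item Suppose that the $\cc_j$ are linearly independent. Let $\btau$ range
over a compact subset of the relative interior of $\Delta$ on which
$\det M(\btau)\ne0$. Then, uniformly for $\rr=s\btau\cmat$,
\[
\at_\rr\sim\sum_{k\ge0}b_k(\btau)s^{(n-d)/2-k},\qquad
b_0=\frac{(2\pi)^{(n-d)/2}\phi(\zs)}{\det^{1/2}M(\btau)} .
\]
\item Suppose that all $\cc_j$ equal $\cc$ and that $\det Q\ne0$ on
$\Delta$. Then, for $\rr=s\cc$,
\[
\at_\rr\sim\sum_{k\ge0}b_ks^{n-d/2-k},\qquad
b_0=\frac{\phi(\zs)}{(2\pi)^{d/2}}
\int_\Delta\frac{d\bal}{\det^{1/2}Q(\bal)} .
\]
\end{enumerate}
\end{theorem}

The hypothesis in (i) is that of \cite{PW04}, since our $\det M$ is $n+1$
times theirs. To see this, expand along the last row and column. The
remaining lower right block differs from theirs by a matrix
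$\overline\cmat{}^TB\overline\cmat$, which row operations remove.

\begin{theorem}[2 curves; boundary direction]\label{thm:boundary}
Suppose that $n=d=1$, $\cc_0\ne\cc_1$ and $Q(1,0)\ne0$. Then, for
$\rr=s\cc_0$,
\[
\at_\rr\sim\frac{\phi(\zs)}{2|\det\cmat|}+\sum_{k\ge0}b_ks^{-1/2-k}.
\]
\end{theorem}

The condition $Q(1,0)\neq0$ is absent from \cite[Theorem~3.1(ii)]{PW04},
but it cannot be dropped.

\begin{example}[an inflection]\label{eg:inflection}
Let $F=1/((1-wv_0)(1-wv_1))$ with $v_0=(3+6z-z^2)/8$ and $v_1=(1+3z)/4$.
Since $|v_0(e^{i\theta})|^2=1-\frac34\sin^4(\theta/2)$, the point $(1,1)$
is strictly minimal. Here $\cc_0=(1/2,1)$ and $\cc_1=(3/4,1)$, so
$a_{rs}\to4$ inside $\cone$. On the boundary, however, $a_{r,2r}$ tends to
$4/3$ and not to $2$. We prove this at the end of the next section.
\hfill$\qed$
\end{example}

\section{Proofs}\label{sec:proofs}

The main theorem takes three steps. We localize the Cauchy integral, show
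that the local integral has small derivatives of order $n-d+1$, and
identify the leading term of the resulting polynomial. The other theorems
are proved afterwards.

\subsection*{A local contour}

Assume that $\cmat$ has rank $d+1$, and fix a point $\brho$ of a chamber
with $\rho_{d+1}=1$. If $S$ does not span, then $\brho$ lies outside the
corresponding wall, so there is a real unit vector $\uu_S$ with
\begin{equation}\label{eq:sep}
\brho\cdot\uu_S<0,\qquad \cc_j\cdot\uu_S>0\quad(j\in S).
\end{equation}
(Separate $\brho$ from the wall, add a small positive multiple of $\ee$,
and normalize.) Let $B$ be an open ball about $\brho$ in the hyperplane
$\{s=1\}$, contained in the chamber, on which every $\bom\cdot\uu_S$ is
bounded above by a negative constant. Put
$\Omega=\{s\bom:s\ge1,\ \bom\in B\}$. Call a function \emph{negligible} if
it is $O(e^{-cs})$ on $\Omega$ for some $c>0$.

Choose $\delta\in(0,1)$ so small that \eqref{eq:local} and
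Lemma~\ref{lem:min} hold on the ball $U=\{|\xx|<2\delta\}$, together with
the following two properties.
\begin{itemize}
\item[(a)] If $S$ does not span, then $\re(\uu_S\cdot\nabla\ell_j)>0$ on
$U$ for all $j\in S$.
\item[(b)] If $S$ spans, then each coordinate $x_k$ equals
$\sum_{j\in S}b_{kj}\ell_j$ with $b_{kj}$ holomorphic on $U$.
\end{itemize}
Property (a) follows from \eqref{eq:sep} by continuity. For (b), take
$d+1$ indices in $S$ that span. The column of the corresponding $\ell_j$
is $A(\xx)\xx$, where $A(\xx)$ has rows $\int_0^1\nabla\ell_j(t\xx)\,dt$.
This matrix is invertible at $\zero$, and hence nearby.

Next, by compactness, choose $\eps\in(0,\delta)$ with this property.
\begin{itemize}
\item[(c)] Let $|\re\xx|\le\eps$, $\im\xx\in[-\pi,\pi]^{d+1}$ and
$|\im\xx|\ge\delta/2$. Then $f$ is holomorphic at $\xx$, and if
$|\im\xx|\le\delta$ no $\ell_j$ vanishes at $\xx$.
\end{itemize}
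Let $\chi:\R^{d+1}\to[0,1]$ be smooth, equal to $1$ for $|\yy|\le\delta/2$
and to $0$ for $|\yy|\ge\delta$. For real $\uu$ with $|\uu|\le1$, define a
chain in $U$, oriented by $\yy$:
\[
\Gamma(\uu)=\bigl\{\,i\yy+\eps\chi(\yy)\uu-\eps(1-\chi(\yy))\ee\ :\
|\yy|\le\delta\,\bigr\}.
\]
Its boundary does not depend on $\uu$. By an \emph{$S$-fraction} we mean a
function $h=b/\prod_{j\in S}\ell_j$ with $b$ holomorphic on $U$. For such
$h$ and all real $\rr$, put
\[
I_h(\rr)=\frac1{(2\pi i)^{d+1}}\int_{\Gamma(\ee)}
h(\xx)e^{\rr\cdot\xx}\,d\xx .
\]

\begin{lemma}[Moving the contour]\label{lem:move}
Let $h$ be an $S$-fraction. In the definition of $I_h$ we may replace
$\ee$ by any $\uu$ with $|\uu|\le1$ and $\re(\uu\cdot\nabla\ell_j)>0$ on
$U$ for all $j\in S$.
\end{lemma}

\begin{proof}
These $\uu$ form a convex set containing $\ee$. For each of them,
$\Gamma(\uu)$ avoids the zeros of $\ell_j$ for $j\in S$. Where
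$|\yy|\ge\delta/2$ this is (c), and elsewhere
$\re\ell_j(i\yy+\eps\uu)>\re\ell_j(i\yy)\ge0$. So the segment from $\ee$
to $\uu$ gives a homotopy that fixes the boundary and avoids the poles.
The form $he^{\rr\cdot\xx}d\xx$ is closed, and Stokes' theorem applies.
\end{proof}

\begin{lemma}[Localization]\label{lem:localize}
For integer $\rr$ with $s>0$, we have $\at_\rr=I_f(\rr)+O(e^{-\eps s})$.
\end{lemma}

\begin{proof}
In \eqref{eq:cauchy} take $t=\eps$, and move the real part linearly from
$\eps\ee$ to $\eps(2\chi(\yy)-1)\ee$. The integrand is periodic. Only
points with $|\yy|\ge\delta/2$ move, so by (c) no pole is met. The part
$|\yy|\le\delta$ of the new cycle is $\Gamma(\ee)$, and on the rest
$|e^{\rr\cdot\xx}|=e^{-\eps s}$.
\end{proof}

\subsection*{Removing the sheets}

\begin{lemma}[Small derivatives]\label{lem:derivatives}
Every partial derivative of $I_f$ of order $n-d+1$ is negligible.
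\end{lemma}

\begin{proof}
First let $h$ be an $S$-fraction, where $S$ does not span. By (a) we may
compute $I_h$ on $\Gamma(\uu_S)$. There, for $\rr=s\bom\in\Omega$,
\[
\re(\rr\cdot\xx)=\eps s\bigl(\chi\,\bom\cdot\uu_S-(1-\chi)\bigr)\le-cs
\]
with $c>0$ fixed. So $I_h$ is negligible.

Now $\partial I_h/\partial r_k=I_{x_kh}$ for every $S$-fraction $h$. If
$S$ does not span, regard $x_kh$ as another $S$-fraction. If $S$ spans,
then (b) writes $x_kh$ as a sum of $(S\setminus\{j\})$-fractions, $j\in S$.
Start from $f$ and differentiate $n-d+1$ times. A term whose set still
spanned would have lost a sheet at every step. It would have $d$ sheets
left, which is too few to span. So every term is negligible.
\end{proof}

\begin{lemma}[Integration]\label{lem:integrate}
If all partial derivatives of order $k+1$ of a smooth function $J$ are
negligible, then $J-P$ is negligible for some polynomial $P$ of degree at
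most $k$.
\end{lemma}

\begin{proof}
Let $k=0$. Integrating along the ray through $\brho$ shows that
$J(s\brho)$ converges exponentially fast to a constant. Integrating along
the segment from $s\brho$ to $s\bom$ gives
$J(s\bom)-J(s\brho)=O(se^{-cs})$. This settles the case $k=0$.

For $k>0$, that case gives constants $L_\nu$ such that
$\partial^\nu J-L_\nu$ is negligible for each multi-index with $|\nu|=k$.
The derivatives of order $k$ of $J-\sum_\nu L_\nu\rr^\nu/\nu!$ are then
negligible, and we conclude by induction.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

The last three lemmas give a polynomial $P$ of degree at most $n-d$ such
that $I_f-P$ is negligible, and so is $\at_\rr-P(\rr)$ at lattice points.
A polynomial that tends to zero on the lattice points of an open cone
vanishes on every rational ray of the cone, and hence is zero. Thus $P$ is
locally constant as a function of $\brho$, and depends only on the
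chamber. Finitely many balls $B$ cover the directions of a boundedly
interior set, on which $s$ and $|\rr|$ are comparable. This proves the
estimate.

It remains to find the part $P_0$ of $P$ of degree $n-d$. Let $\psi$ be
smooth with compact support in the interior of $\Omega$, and put
$\Psi(\xx)=\int\psi(\rr)e^{\rr\cdot\xx}d\rr$. Integration by parts shows
that $\Psi(t\ee+i\yy)$ decays faster than any power of $|\yy|$, uniformly
for $t\le1$. For large $\lambda$, Lemma~\ref{lem:move} gives
\[
\lambda^{d-n}\int\psi(\rr)I_f(\lambda\rr)\,d\rr
=\frac{\lambda^{d-n}}{(2\pi i)^{d+1}}
\int_{\Gamma(\ee/(\eps\lambda))}f(\xx)\Psi(\lambda\xx)\,d\xx .
\]
As $\lambda\to\infty$, the left side tends to $\int\psi P_0$. On the
right, the part with $|\im\xx|\ge\delta/2$ tends to zero, because $f$ is
bounded there and $\Psi$ decays. On the remaining part write
$\xx=(\ee+i\yy)/\lambda$. The powers of $\lambda$ cancel, leaving
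\[
\frac1{(2\pi)^{d+1}}\int_{|\yy|\le\lambda\delta/2}
\frac{g((\ee+i\yy)/\lambda)\,\Psi(\ee+i\yy)}
{\prod_j\bigl(1+\lambda\ell_j(i\yy/\lambda)\bigr)}\,d\yy .
\]
The $j$th factor of the denominator has real part at least $1$, by
Lemma~\ref{lem:min}, and tends to $\cc_j\cdot(\ee+i\yy)$. By dominated
convergence and the identity $1/a=\int_0^\infty e^{-ta}dt$ for $\re a>0$,
\[
\int\psi P_0
=\frac{g(\zero)}{(2\pi)^{d+1}}\int_{\R_+^{n+1}}\int_{\R^{d+1}}
\Psi(\ee+i\yy)\,e^{-(\bt\cmat)\cdot(\ee+i\yy)}\,d\yy\,d\bt
=g(\zero)\int_{\R_+^{n+1}}\psi(\bt\cmat)\,d\bt .
\]
The double integral converges absolutely, and the last step is Fourier
inversion. Since $\psi$ was arbitrary, \eqref{eq:T} gives
$P_0=\phi(\zs)T$ on $\Omega$. Since $\brho$ was arbitrary, this holds on
the whole chamber. \hfill$\qed$

\subsection*{Proof of Theorem~\ref{thm:basis}}

The interior of $\cone$ is a chamber, and $T=1/|\det\cmat|$ on it. For the
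second assertion, write $H=W\ell_0\ell_1$ in the coordinates $\xx$, so
that $W(\zero)=(w^*)^2H_{ww}(\zs)/2\neq0$ and $G(\zs)=W(\zero)\phi(\zs)$.
In these coordinates the Hessian of $H$ is
$W(\zero)(\cc_0^T\cc_1+\cc_1^T\cc_0)$. As $H$ has zero gradient at $\zs$,
taking determinants gives
$(z^*w^*)^2\det\mathbf H=-W(\zero)^2(\det\cmat)^2$, and the assertion
follows. \hfill$\qed$

\subsection*{Proof of Theorem~\ref{thm:degenerate}}

We use the stationary phase expansion \cite[Theorem~7.7.5]{Hor83} in the
following form. Let $\Phi$ be smooth near a compact set $X\subset\R^N$,
with $\re\Phi\ge0$. Suppose that its only critical point in $X$ is $p$,
with $\Phi(p)=0$ and $\det\Phi''(p)\ne0$. Then, for smooth $A$ supported
in $X$,
\begin{equation}\label{eq:sp}
\int Ae^{-s\Phi}\sim\frac{(2\pi/s)^{N/2}}{\det^{1/2}\Phi''(p)}
\sum_{k\ge0}(L_kA)(p)\,s^{-k},
\end{equation}
where the $L_k$ are differential operators and $L_0=1$. The remainders are
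uniform as long as $A$ and $\Phi$ stay bounded in $C^\infty$ and
$|x-p|/|\nabla\Phi(x)|$ stays bounded.

Put $\bom=\rr/s$, take $t=1/s$ in \eqref{eq:cauchy}, and insert a cutoff
$\chi$ as above, with $\delta$ to be chosen. The discarded part is a
Fourier coefficient of a uniformly smooth function, so it is
$O(s^{-\infty})$. Now write
$1/\ell_j=s\int_0^\infty e^{-s\tau_j\ell_j}d\tau_j$; this is a form of the
simplex representation in \cite{PW04}. With $|\btau|=\sum\tau_j$, we get
\[
\at_\rr=\frac{s^{n+1}}{(2\pi)^{d+1}}\int_{\R_+^{n+1}}\int
\chi(\yy)\,g(\ee/s+i\yy)\,e^{1-|\btau|}\,e^{-s\Phi}\,d\yy\,d\btau
+O(s^{-\infty}),
\]
where $\Phi(\btau,\yy)=\sum_j\tau_j\ell_j(i\yy)-i\bom\cdot\yy$ has
nonnegative real part.

We have $\nabla_\yy\Phi=i(\btau\cmat-\bom)+O(|\btau||\yy|)$, and its last
coordinate is exactly $i(|\btau|-1)$. So, given $\eta>0$, for small
$\delta$ this gradient is bounded away from zero wherever
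$|\btau\cmat-\bom|\ge\eta$. On that region each integration by parts in
$\yy$ gains a factor $1/s$ and costs a power of $1+|\btau|$, which
$e^{-|\btau|}$ absorbs. Up to $O(s^{-\infty})$, we may therefore insert a
smooth cutoff that equals $1$ for $|\btau\cmat-\bom|\le\eta$ and $0$ for
$|\btau\cmat-\bom|\ge2\eta$. We also expand $g(\ee/s+i\yy)$ in powers of
$1/s$ by Taylor's formula.

In case (i) the amplitude is now supported near $(\btau_0,\zero)$, where
$\btau_0\cmat=\bom$, and away from the boundary of the orthant. This point
is critical, with $\Phi=0$ and Hessian $M(\btau_0)$. By compactness,
$\eta$ and $\delta$ can be chosen so that \eqref{eq:sp} applies uniformly
in $\btau_0$. Taking $N=n+d+2$ gives (i).

In case (ii) write $\btau=\sigma\bal$ with $\bal\in\Delta$, so that
$d\btau=\sigma^n\,d\sigma\,d\bal$. For fixed $\bal$, the amplitude is
supported near the critical point $(\sigma,\yy)=(1,\zero)$. In the
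coordinates $(\sigma,\cc\cdot\yy,\widehat\yy)$ the Hessian there is
$\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)\oplus Q(\bal)$.
Apply \eqref{eq:sp} with $N=d+2$, uniformly in $\bal$, and integrate over
$\Delta$. \hfill$\qed$

\subsection*{Proof of Theorem~\ref{thm:boundary}}

Write $\cc_j=(\gamma_j,1)$ and $\Phi_j(y)=\ell_j(iy,0)-i\gamma_0y$. By
Lemma~\ref{lem:min}, $\re\Phi_j(y)>0$ for small real $y\neq0$. In
\eqref{eq:cauchy} put $x_1=iy$ and move $x_2$ to a line slightly left of
the imaginary axis. For $|y|\le\delta$, with $\delta$ small, we choose a
line that lies beyond the two poles $x_2=-\ell_j(iy,0)$ and beyond no
others. For $|y|\ge\delta$ we choose one so close to the axis that no pole
is crossed. Hence
\[
\at_\rr=\frac1{2\pi i}\int_{-\delta}^\delta
\bigl(A_0e^{-s\Phi_0}-A_1e^{-s\Phi_1}\bigr)\frac{dy}y+O(e^{-cs}),
\]
where the $A_j$ are holomorphic and
$A_j(0)=A:=\phi(\zs)/(\gamma_1-\gamma_0)$.

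We take the principal value of each term. If $\Phi_j$ vanishes to order
$k_j$ at $0$, then $A_j/y=(A/k_j)\Phi_j'/\Phi_j+B_j$ with $B_j$
holomorphic. Let $E$ be the primitive of $e^{-w}/w$ on $\re w>0$ that
vanishes at $+\infty$. Then $E(s\Phi_j)$ is a primitive of
$e^{-s\Phi_j}\Phi_j'/\Phi_j$ on each side of $0$. It is exponentially
small at $\pm\delta$, and $E(w)-\log w$ is continuous at $w=0$. So
\[
\mathrm{p.v.}\int_{-\delta}^\delta e^{-s\Phi_j}\frac{\Phi_j'}{\Phi_j}\,dy
=\theta_j+O(e^{-cs}),\qquad
\theta_j=\lim_{y\downarrow0}\bigl(\log\Phi_j(-y)-\log\Phi_j(y)\bigr).
\]
If $k_j$ is even, then $\theta_j=0$. If $k_j$ is odd, the leading
coefficient of $\Phi_j$ is $i\beta_j$ with $\beta_j$ real, and
$\theta_j=-i\pi\sgn\beta_j$. Now $k_1=1$ and $\beta_1=\gamma_1-\gamma_0$,
and $\int B_1e^{-s\Phi_1}=O(s^{-\infty})$ by integration by parts.
Therefore
\begin{equation}\label{eq:boundary}
\at_\rr=\frac{\phi(\zs)}{2|\gamma_1-\gamma_0|}
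+\frac{A\theta_0}{2\pi ik_0}
+\frac1{2\pi i}\int_{-\delta}^\delta B_0e^{-s\Phi_0}\,dy+O(s^{-\infty}).
\end{equation}
If $Q(1,0)\ne0$, then $k_0=2$ and $\theta_0=0$. A cutoff near $0$ changes
the last integral by an exponentially small amount, and \eqref{eq:sp}
expands it. \hfill$\qed$

\medskip
In Example~\ref{eg:inflection} we have $A=4$ and
$\Phi_0(y)=iy^3/16+O(y^4)$, so $k_0=3$ and $\theta_0=-i\pi$. The integral
in \eqref{eq:boundary} tends to zero by dominated convergence, and the
limit is $2-2/3=4/3$.

\section{Further discussion}\label{sec:further}

{\bf Local geometry.} The proof of Theorem~\ref{thm:main} never looks at
second derivatives of the sheets, or at how they intersect away from
$\zs$. This is why tangencies and repetitions need no separate treatment.
Sheets with equal normals simply give equal rows of $\cmat$.

{\bf Directions near the walls.} The constant $c$ depends on the vectors
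$\uu_S$, and our estimate is not uniform as $\rr$ approaches a wall.
Example~\ref{eg:inflection} shows that on a wall even the leading constant
can depend on more than the tangent planes. For hyperplanes, the
transition across a boundary direction is studied in \cite{BMP24}.

{\bf Minimality.} As in \cite{PW04}, strict minimality is assumed
throughout. It gives the sign in Lemma~\ref{lem:min}, and it lets the
boundary of $\Gamma(\uu)$ sit where the integrand is small. Points that
are not minimal, which the methods of \cite{BMP24,PWM24} can often reach,
are outside the scope of this argument.

\begin{thebibliography}{PWM24}

\bibitem[ABG70]{ABG70} M.~F. Atiyah, R.~Bott and L.~G{\aa}rding, Lacunas
for hyperbolic differential operators with constant coefficients~I,
\emph{Acta Math.} 124 (1970), 109--189.

\bibitem[BMP24]{BMP24} Y.~Baryshnikov, S.~Melczer and R.~Pemantle,
Asymptotics of multivariate sequences IV: generating functions with poles
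on a hyperplane arrangement, \emph{Ann. Comb.} 28 (2024), 169--221.

\bibitem[BP11]{BP11} Y.~Baryshnikov and R.~Pemantle, Asymptotics of
multivariate sequences, part III: quadratic points, \emph{Adv. Math.} 228
(2011), 3127--3206.

\bibitem[Dah80]{Dah80} W.~Dahmen, On multivariate B-splines, \emph{SIAM J.
Numer. Anal.} 17 (1980), 179--191.

\bibitem[DP06]{DP06} C.~De Concini and C.~Procesi, The algebra of the box
spline, arXiv:math/0602019.

\bibitem[H\"or83]{Hor83} L.~H\"ormander, \emph{The Analysis of Linear
Partial Differential Operators I}, Springer, 1983.

\bibitem[Pem00]{Pem00} R.~Pemantle, Generating functions with high-order
poles are nearly polynomial, in \emph{Mathematics and Computer Science
(Versailles, 2000)}, Birkh\"auser, 2000, 305--321.

\bibitem[PW04]{PW04} R.~Pemantle and M.~C. Wilson, Asymptotics of
multivariate sequences II: multiple points of the singular variety,
\emph{Combin. Probab. Comput.} 13 (2004), 735--761; arXiv:math/0406022.

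\bibitem[PWM24]{PWM24} R.~Pemantle, M.~C. Wilson and S.~Melczer,
\emph{Analytic Combinatorics in Several Variables}, 2nd ed., Cambridge
University Press, 2024.

\bibitem[RW11]{RW11} A.~Raichev and M.~C. Wilson, Asymptotics of
coefficients of multivariate generating functions: improvements for
multiple points, \emph{Online J. Anal. Comb.} 6 (2011); arXiv:1009.5715.

\end{thebibliography}
\end{document}
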